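# Uniqueness and symmetry of periodic and homoclinic solutions of the Falkner–Skan equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Falkner–Skan equation $f'''+ff''+\beta(1-f'^2)=0$ has been known since the 1980s to possess a periodic solution whenever $|\beta|>1$. Such solutions have been constructed by shooting and by bifurcation from infinity, but these methods do not count them for general $\beta$ or exclude asymmetric ones. We prove that for every $\beta<-1$ the equation has exactly one bounded orbit, which is periodic, symmetric and hyperbolic. For every $\beta>1$, we prove that there is exactly one periodic solution, and exactly one solution homoclinic to the uniform flow, whose velocity performs a single oscillation. Both are symmetric. The proofs use no small parameter and no numerical computation.

## 1. Introduction

### 1.1. Motivations

The equation
$$f'''+ff''+\beta(1-f'^2)=0 \tag{1.1}$$
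was derived in [6] for laminar boundary layers, where $f'$ is the velocity and $\beta$ measures the pressure gradient. It is also a standard example of a reversible flow in $\mathbb R^3$ without equilibria [17]. The flow has two invariant lines, $f'=1$ and $f'=-1$. Nearby orbits rotate about one of them, much as orbits rotate about the weak canard of a folded node [9].

For $|\beta|>1$ this rotation produces periodic solutions, which in turn organise the oscillating solutions of the boundary-layer problem [2, 14]. It is therefore natural to ask how many periodic solutions there are, and whether they inherit the symmetry of the equation. To the best of our knowledge, for general $\beta$ both questions have remained open even for the simplest oscillations.

### 1.2. Review of the literature on oscillating solutions

#### 1.2.1. Numerical studies

Profiles with velocity overshoot were computed by Libby and Liu [11] for $\beta<-1$, and profiles with reversed flow by Craven and Peletier [5] for $\beta>1$. Oskam and Veldman [14] and Botta, Hut and Veldman [2] followed these branches and found periodic solutions in both ranges.

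#### 1.2.2. Shooting arguments

The classical theory is set out by Coppel [4], and Troy [18] proved the existence of non-monotone profiles. Hastings and Troy proved that a periodic solution exists for $\beta<-1$ [7] and for $\beta>1$ [8].

#### 1.2.3. Bifurcations from infinity

Swinnerton-Dyer and Sparrow [16] showed that periodic orbits are created at infinity at each positive integer $\beta$, with complicated invariant sets appearing from $\beta=2$ onwards. In [15] they studied how these orbits, and those asymptotic to $f'=1$, disappear as $\beta\to\infty$. Geometric treatments of the bifurcations from infinity are due to Llibre and Messias [12] and Kristiansen [9]. Analyses of this kind describe large orbits near special parameter values.

### 1.3. Main results of the paper

Solutions are counted up to translation in $t$. A periodic solution is *simple* if $f''$ has exactly two zeros per period. A *simple homoclinic solution* is a solution on $\mathbb R$ such that $f'\to1$ as $t\to\pm\infty$ and $f''$ has exactly one zero.

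**Theorem 1.** *The following statements hold for equation (1.1).*

*a) If $\beta<-1$, there is exactly one solution for which $f,f',f''$ are bounded on $\mathbb R$. It is periodic, simple and odd, and it is hyperbolic with positive Floquet multipliers.*

*b) If $|\beta|\le1$, there is no non-constant periodic solution.*

*c) If $\beta>1$, there is exactly one simple periodic solution and exactly one simple homoclinic solution. Both are odd. The two non-trivial Floquet multipliers of the periodic solution are different from $1$.*

The new content is the uniqueness, the symmetry and the information on multipliers. We claim no novelty for the existence statements or for b), and include short proofs of them for completeness. By [16], the word "simple" cannot be dropped from c).

We borrow three classical techniques. Taking the velocity as independent variable is Crocco's transformation; see [13]. Combining scaling identities with a count of the zeros of a variation goes back to Coffman [3] and Kwong [10] for semilinear elliptic equations. The extremal argument of Section 4 is modelled on comparison principles for twist maps [1].

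### 1.4. Outline of the paper

Section 2 introduces the notation and the identities for the linearised equation, and proves b). Sections 3 and 4 prove c) and a), respectively. The longer technical proofs are given in Appendices A–C.

## 2. General setting

### 2.1. Reversibility and descents

Put $u=f'$, $w=f''$ and $\mu=2\beta-1$, and let $F$ be a primitive of $f$. Then
$$w'+fw=\beta(u^2-1),\qquad w''+fw'=\mu uw,\qquad w'''+fw''=\mu w^2+(\mu-1)uw'. \tag{2.1}$$
The functions $G=w+fu$ and $H=\frac12w^2+\beta(u-\frac13u^3)$ satisfy
$$G'=(1+\beta)u^2-\beta,\qquad H'=-fw^2. \tag{2.2}$$
The *reversal* $f(t)\mapsto-f(-t)$ maps solutions to solutions, and acts by $(f,u,w)\mapsto(-f,u,-w)$. A solution is odd about any time at which $f=w=0$.

Let $\beta\neq0$. The lines $\{u=\pm1,\ w=0\}$ are invariant, and on every other orbit the zeros of $w$ are simple. For $\beta>0$, maxima of $u$ have $|u|<1$ and minima have $|u|>1$. For $\beta<0$ it is the other way round.

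A *descent* is a maximal time interval $(t_-,T)$ on which $w<0$. It *ends at* $(m,b)$ if $(u,f,w)=(m,b,0)$ at time $T$, and it *starts at* $(M,a)$ if $(u,f,w)=(M,a,0)$ at time $t_-$. The reversal turns intervals where $w>0$ into descents.

On a descent $f$ is concave. With $W=-w>0$ we have
$$\frac{dW}{du}=f-\frac{\beta(1-u^2)}{W},\qquad \frac{df}{du}=-\frac uW, \tag{2.3}$$
and, in the backward time $s=T-t$,
$$u_s=W,\qquad f_s=-u,\qquad W_s=fW-\beta(1-u^2). \tag{2.4}$$
We denote by $\Pi(m,b)=(M,a)$ the map from the end of a descent to its start. It is analytic on an open set. Odd simple periodic solutions correspond exactly to the zeros of $m\mapsto a(m,0)$.

### 2.2. Variations along a descent

A *variation* is a solution $\varphi$ of $\varphi'''+f\varphi''-2\beta u\varphi'+w\varphi=0$. Set
$$\psi=u\varphi'-w\varphi,\qquad E=w\varphi''-w'\varphi',\qquad \chi=e^F\psi .$$
Differentiating and using (2.1), we get
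$$uE=w\psi'-w'\psi,\qquad (e^FE)'=w\chi,\qquad (e^F\psi')'=e^F(E+2\beta u\psi). \tag{2.5}$$
Inside a descent, $\xi=\psi/W$ and $E$ are the variations of $f$ and $\frac12w^2$ at fixed $u$. They solve the planar system
$$\xi'=-\frac{uE}{w^2},\qquad (e^FE)'=-e^Fw^2\xi. \tag{2.6}$$
At a zero of $w$, let $\delta u=\varphi'$ and $\delta f=\varphi-u\varphi''/w'$ be the variations of $u$ and $f$ on the plane $w=0$. There,
$$\psi=u\,\delta u,\qquad \psi'=-w'\,\delta f,\qquad E=-w'\,\delta u. \tag{2.7}$$

The rescalings of $f$ and of $t$ lead to two further quantities,
$$A=e^F(fE-w\psi),\qquad B=e^F(2u\psi'-3w\psi-fE).$$
From (2.5) and the first equation in (2.1) one checks that
$$A'=-2w'\chi,\qquad B'=4\beta\chi. \tag{2.8}$$

For any two variations, (2.6) shows that
$$\omega=e^F(\xi_1E_2-\xi_2E_1) \tag{2.9}$$
is constant. By l'Hôpital's rule, at either extremity of a descent it equals
$$e^F(\delta f_1E_2-\delta f_2E_1)=e^Fw'(\delta u_1\delta f_2-\delta u_2\delta f_1).$$
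Since $w'$ has opposite signs at the two extremities,
$$\Delta:=\det D\Pi=M_ma_b-M_ba_m<0. \tag{2.10}$$

Finally, the backward return map from one minimum of $u$ to the previous one is $R\,\Pi^{-1}R\,\Pi$, where $R(u,f)=(u,-f)$. At an odd simple periodic solution, its derivative has determinant $1$ and
$$\text{trace}=2+\frac{4M_b\,a_m}{\Delta}. \tag{2.11}$$

### 2.3. The range $|\beta|\le1$

For $-1\le\beta\le0$, the function $G$ is strictly increasing along every non-constant solution, so none is periodic.

Let $0<\beta\le1$ and suppose that a periodic solution exists. After a reversal if necessary, it has a descent with $m<-1$, $M<1$ and $b\ge0$. Let $t_c$ be the last zero of $w'$ in this descent. Then $w'>0$ on $(t_c,T]$, and $w''=\mu uw\ge0$ at $t_c$.

If $0<\mu\le1$, then $u(t_c)\le0$, so (2.1) gives $(e^Fw'')'>0$ on $(t_c,T)$. Hence $w''(T)>0$, which contradicts $w''(T)=-b\,w'(T)\le0$.

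If $\mu\le0$, then (2.1) gives
$$0<e^{F(T)}w'(T)=|\mu|\int_m^{u(t_c)}u\,e^F\,du .$$
At $t_c$ we have $fW=\beta(1-u^2)$, and the displayed inequality forces $u(t_c)>0$. Thus $f(t_c)>0$, and $f\ge0$ on $[t_c,T]$ by concavity. So $e^F$ is a decreasing function of $u$ there. Since $|m|>1>u(t_c)$, the integral is negative, a contradiction. This proves Theorem 1 b).

## 3. The case $\beta>1$: simple periodic and homoclinic solutions

Throughout this section $\mu>1$. A descent *comes from infinity* if $t_-=-\infty$ and $u\to1$ as $t\to-\infty$. In that case $f\to-\infty$ and $\int^1du/W=\infty$. By (2.3), $W$ is decreasing in $u$ near $u=1$, so $W\to0$.

A descent is *admissible* if it ends at some $(m,b)$ with $b\ge0$, and either starts at a maximum or comes from infinity. On such a descent $u<1$, $m<-1$, and $f>0$ wherever $u\le0$.

### 3.1. The shape of a descent

**Proposition 2.** *On an admissible descent, let $r=w'/w$. The following statements hold.*

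*a) We have $r'<0$. The function $w'$ has exactly one zero $t_c$, is negative before it and positive after it, and $u(t_c)<0$.*

*b) If $b=0$, then $w'$ is strictly increasing on $[t_c,T]$.*

*Proof.* a) Put $z=r+f=\beta(1-u^2)/W$. By (2.1),
$$r'=\mu u-rz. \tag{3.1}$$
Where $u\le-1$, we have $z\le0$ and $r=z-f<0$, so $r'<0$.

Where $|u|<1$, we have $z>0$, and at any zero of $r'$,
$$r''=\mu w-ru=\mu w-\frac{\mu u^2}{z}<0 .$$
It therefore suffices to find times arbitrarily close to $t_-$ at which $r'<0$. They exist because $r\to+\infty$ as $t\to t_-$. This is clear at a maximum, and it follows from $r>-f$ if the descent comes from infinity.

Thus $r$ decreases from $+\infty$ to $-\infty$. At its zero $t_c$, equation (3.1) gives $u<0$.

b) By (2.1),
$$(e^Fw'')'=e^Fw^2\Big(\mu-(\mu-1)\frac{|u|\,|r|}{W}\Big)\qquad\text{on }[t_c,T).$$
On this interval $|u|$ and $|r|$ increase and $W$ decreases, so the bracket changes sign only once, from positive to negative. The function $e^Fw''$ is positive at $t_c$, where $w''=\mu uw$, and it vanishes at $T$. Hence it is positive on $[t_c,T)$. ∎

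### 3.2. Symmetry

We first record a comparison principle. Suppose that two descents satisfy $W_2>W_1$ and $f_2>f_1$ at some level $u\in(0,1)$. By (2.3), both differences then increase with $u$, for as long as both descents are defined and $u<1$. We conclude the following.

> (C) If descent 1 comes from infinity, then descent 2 crosses the level $u=1$. If descent 2 comes from infinity, then descent 1 starts at a maximum.

**Proposition 3.** *Every simple periodic solution and every simple homoclinic solution is odd about each zero of $w$.*

*Proof.* The solution and its reversal have descents ending at $(m,b)$ and $(m,-b)$. These cover the same range $m<u<M$, with $M=1$ in the homoclinic case. One of them is admissible. Call its profile $W_1(u)$, and call the other $W_2(u)$.

Since $W_u=-r$ and $W_{uu}=r'/W$, equation (3.1) says that both profiles solve
$$W\,W_{uu}=\mu u+\beta(1-u^2)\frac{W_u}{W}.$$
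Moreover $(W_1)_{uu}<0$ by Proposition 2.

Let $\theta=W_2/W_1$. At a critical point of $\theta$, the right-hand side above is the same for both profiles. Hence, at such a point,
$$\theta_{uu}=\Big(\frac1\theta-\theta\Big)\frac{(W_1)_{uu}}{W_1},$$
which has the sign of $\theta-1$. Near $u=m$, both profiles satisfy $W^2\sim2\beta(m^2-1)(u-m)$, so $\theta\to1$ as $u\to m$.

Suppose that $\theta\not\equiv1$. Then there is a level at which $\theta\neq1$ and $|\theta-1|$ has positive derivative. By the sign of $\theta_{uu}$, the quantity $|\theta-1|$ keeps increasing up to $u=M$.

In the periodic case this is impossible, since $\theta\to1$ at $M$ for the same reason as at $m$. In the homoclinic case, suppose for instance that $\theta>1$. Then
$$(f_2-f_1)_u=\frac{u}{W_1}\Big(1-\frac1\theta\Big),$$
so $f_2-f_1\to+\infty$ as $u\to1$. This contradicts (C), because both descents come from infinity. The case $\theta<1$ is the same with the indices exchanged.

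Hence $W_1=W_2$, and (2.3) gives $f_1=f_2$. Therefore $b=0$ and, in the periodic case, $a=0$. ∎

### 3.3. Counting the symmetric solutions

For $m<-1$, consider the descent ending at $(m,0)$. We say that $m$ is of *type I* if this descent starts at a maximum, of *type II* if it crosses $u=1$, and of *type H* if it comes from infinity. Types I and II are open conditions.

**Proposition 4.** *At every $m$ of type I with $a(m,0)=0$, we have $a_m>0$ and $M_b>0$. If $m_0$ is of type H, then all $m$ slightly larger than $m_0$ are of type I, and all $m$ slightly smaller are of type II.*

The proof is given in Appendix A.

**Proposition 5.** *Every $m<-1$ is of exactly one of the three types. All $m$ close to $-1$ are of type I and have $a(m,0)>0$. All sufficiently negative $m$ are of type II.*

The proof is given in Appendix B.

*Proof of Theorem 1 c).* By connectedness and Proposition 5, the closed set of points of type H is non-empty. By Proposition 4 it is discrete. Between two consecutive points of type H there would be points of both types I and II, hence a third point of type H. So there is exactly one such point $m_H$, and the set of type I is $(m_H,-1)$. Together with Proposition 3, this settles the homoclinic case.

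As $m\downarrow m_H$ we have $a(m,0)\to-\infty$. Indeed, the descent follows the one coming from infinity until $u>0$ and $f$ is as negative as we wish, and after that $f$ decreases with $s$. On the other hand, $a(m,0)>0$ near $m=-1$, and $a_m>0$ at every zero. Hence there is exactly one zero, and Proposition 3 settles the periodic case.

By (2.10), (2.11) and Proposition 4, the trace of the return map is less than $2$. So $1$ is not a non-trivial multiplier. ∎

## 4. The case $\beta<-1$: all bounded solutions

Write $\gamma=-\beta>1$. For $(m,b)$ in the strip $\Sigma=(-1,0)\times\mathbb R$, let $M(m,b)$ be the supremum of $u$ on the descent ending at $(m,b)$.

### 4.1. Monotonicity of the map $\Pi$

**Proposition 6.** *The following statements hold.*

*a) The function $M$ is continuous on $\Sigma$, and $M\ge1$. The descent starts at a maximum exactly on the set $\mathcal D=\{M>1\}$.*

*b) The segment $b=0$ lies in $\mathcal D$. Moreover, $a(m,0)>0$ for $m$ near $-1$, and $a(m,0)<0$ for $m$ near $0$.*

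The proof is given in Appendix C.

**Proposition 7.** *On $\mathcal D$ we have $M_m<0<M_b$ and $\partial_b(a/\sqrt M)>0$. On the segment $b=0$ we also have $\partial_m(a/\sqrt M)<0$.*

*Proof.* Take a variation with $\delta m\le0\le\delta b$, not both zero. By (2.7), $\psi\ge0$, $\psi'\le0$ and $E\ge0$ at $T$, and $\psi>0$ just before $T$.

We follow the variation backwards in time. While $u<0$ we have $\beta u>0$. So, as long as $\psi>0$, equations (2.5) give $E>0$ and $\psi'<0$. Hence $\psi$ and $E$ are positive when $u=0$.

While $u>0$, equations (2.6) show that $\xi$ and $e^FE$ increase backwards. Thus $\psi>0$ on the whole descent and $E(t_-)>0$. By (2.7), this means $\delta M>0$.

Now (2.8) gives $B(t_-)>B(T)$, which reads
$$e^{F}|w'|\Big|_{t_-}\,(2M\,\delta a-a\,\delta M)\;>\;e^{F}w'\Big|_{T}\,(2|m|\,\delta b+b\,\delta m).$$
The right-hand side is non-negative if $\delta m=0$ or $b=0$. In either case $\delta(a/\sqrt M)>0$. ∎

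It follows that $a(m,0)$ has exactly one zero $m_P$, and that
$$a(m,0)>0\ \text{ for } m<m_P,\qquad a(m,0)<0\ \text{ for } m>m_P. \tag{4.1}$$
This zero gives an odd simple periodic orbit $P$. By (2.11), the trace of its return map exceeds $2$, so $P$ is hyperbolic with positive multipliers.

We note two further consequences. By continuity, $M$ is non-increasing in $m$ and non-decreasing in $b$ on the whole of $\Sigma$. Also, each level curve of $M$ in $\mathcal D$ is locally a graph over $m$, along which
$$\frac{da}{dm}=-\frac{\Delta}{M_b}>0. \tag{4.2}$$

### 4.2. Compact invariant sets

*Proof of Theorem 1 a).* Let $K$ be a non-empty compact invariant set. We must show that $K=P$. Replacing $K$ by its union with its image under the reversal, we may assume that it is invariant under the reversal.

*Step 1: the extrema in $K$.* The set $K$ avoids the two invariant lines. On every orbit in $K$, the function $w$ has zeros for arbitrarily large positive and negative times. Otherwise $u$ would tend monotonically to $0$, because $f$ is bounded, and a limit orbit would have $u\equiv0$, which (2.1) forbids. The minima of $u$ lie in $(-1,1)$, and therefore the maxima exceed $1$.

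We claim that all minima are negative. Suppose that $u\ge0$ at a minimum. By reversal we may assume that $f\ge0$ there. At that point $H\le0$. Afterwards, as long as $u>0$, we have $f>0$ and $H$ decreases strictly. Since $H\ge-\gamma u$ for $u\ge0$, the velocity stays above a positive constant. Then $f$ is unbounded, a contradiction.

By compactness, $K$ has a lowest and a highest minimum, $m^-\le m^+$, and a lowest and a highest maximum, $M^-\le M^+$.

*Step 2: $m^-\ge m_P$.* By reversal, $K$ contains a minimum $(m^-,b)$ with $b\ge0$. Hence $M(m^-,0)\le M^+$.

It also contains a maximum $(M^+,a')$ with $a'\le0$. The descent starting there ends at some $(m',b')$ with $m'\ge m^-$. Thus
$$M(m^-,0)\le M^+=M(m',b')\le M(m^-,b').$$
It follows that $b'\ge0$, and that $M(m^-,b'')=M^+$ for some $b''\in[0,b']$.

For every $m\in[m^-,m']$ we have $M(m,b'')\le M^+\le M(m,b')$. So a level curve of $M$ joins $(m^-,b'')$ to $(m',b')$, and (4.2) gives
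$$a(m^-,b'')\le a'\le0,\qquad b''\ge0. \tag{4.3}$$
By Proposition 7, $a(m^-,0)\le0$. By (4.1), $m^-\ge m_P$.

*Step 3: $m^+\le m_P$.* We repeat Step 2 with the inequalities reversed. The set $K$ contains a minimum $(m^+,b)$ with $b\le0$. It also contains a descent from $(M^-,a')$ to $(m',b')$ with $a'\ge0$ and $m'\le m^+$. Hence
$$M(m^+,b')\le M^-\le M(m^+,0),$$
and $M(m^+,b'')=M^-$ for some $b''\in[b',0]$. Following the level curve gives $a(m^+,b'')\ge a'\ge0$. Therefore $a(m^+,0)\ge0$, and $m^+\le m_P$.

*Step 4.* All minima in $K$ now equal $m_P$. Since $a(m_P,0)=0$, Proposition 7 and (4.3) force $b''=0$ in Step 2. Thus $M^+=M(m_P,0)$. Every minimum $(m_P,b)$ in $K$ therefore has $b\le0$, and by reversal $b=0$. Hence $K=P$. ∎

**Remark 1.** Applying this to $\omega$-limit sets, we see that for $\beta<-1$ every orbit that is bounded in forward time converges to $P$.

**Remark 2.** In both ranges of $\beta$ we have $a_m\ne0$ at the simple periodic solution. By the implicit function theorem, this solution depends analytically on $\beta$.

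## 5. Conclusion

We have shown that the Falkner–Skan equation has a simple periodic solution exactly when $|\beta|>1$, and that this solution is unique and odd. For $\beta<-1$ it is the only bounded orbit, so there is no bounded chaotic motion in that range. For $\beta>1$ it lies on a single analytic branch with no fold or symmetry-breaking bifurcation, and it is accompanied by a unique simple homoclinic solution.

Two questions remain. We have not decided whether non-simple periodic solutions can exist for $1<\beta\le2$, before the second bifurcation from infinity. It would also be interesting to use the monotonicity of Section 4 to count the overshoot profiles of [11, 14].

## Appendix A

We prove Proposition 4. Consider an admissible descent with $b=0$, and normalise $F(T)=0$. Let $t_c$ be as in Proposition 2, and let $t_1<t_c$ be the time at which $u=0$. We study two variations.

- **(P)** The descent starts at $t_0=t_-$ with $a=0$, so that $M>0$. We take $\delta u=1$ and $\delta f=0$ at $t_0$. There $\psi=M$, $E>0$ and $A=B=0$.
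- **(H)** The descent comes from infinity, and $t_0\le t_1-1$ is arbitrary. We take $(\varphi,\varphi',\varphi'')=(1,0,0)$ at $t_0$. There $\xi=1$, $E=0$, $\psi=W$ and $\psi'=-w'>0$, so that $A,B>0$.

In both cases $\psi(t_0)>0$ and $A(t_0),B(t_0)\ge0$. At any zero of $\psi$ inside the descent, (2.6) gives $E\ne0$, and (2.5) gives
$$\psi'=\frac{uE}{w},\qquad A=e^FfE,\qquad A+B=e^F\,\frac{2u^2E}{w}. \tag{A.1}$$

**Step 1. If $E=0$ and $\psi>0$ at an interior time, then $E<0$ from that time until $T$ (excluded).**

Let $C=A+2re^FE$. By (2.5) and (2.8),
$$C'=2r'e^FE. \tag{A.2}$$
At a zero of $E$ we have $C=e^FW\psi$ and $E'=w\psi$. So at the given time $C>0$, and $E$ becomes negative. While $E<0$, the function $C$ increases, because $r'<0$. At a next zero of $E$ we would thus have $\psi>0$ and $E'<0$, which is impossible.

**Step 2. We have $\psi>0$ on $[t_0,t_c]$.**

Otherwise let $t^*\le t_c$ be the first zero of $\psi$. Since $w'<0$ before $t_c$, equations (2.8) give $A(t^*)>0$ and $B(t^*)>0$. By (A.1), $E<0$ and $f<0$ at $t^*$. But $f<0$ implies $u>0$, so $\psi'(t^*)>0$. This is impossible at a first zero.

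**Step 3. The function $\psi$ has at most one zero in $(t_c,T)$, and it changes sign there.**

On this interval $u<0$. By (A.1), $\psi'$ has the sign of $E$ at each zero of $\psi$. At the first zero, therefore, $E<0$. Since $E(t_0)\ge0$, the function $E$ vanishes at an earlier interior time, at which $\psi>0$. By Step 1, $E$ stays negative afterwards. So $\psi'<0$ at every zero of $\psi$, and there is only one.

**Step 4. We have $\delta b>0$.**

Let $c$ be the value of $w'$ at the zero of $\psi$, or let $c=w'(T)$ if there is no zero. By Proposition 2 and Steps 2 and 3,
$$0<c\le w'(T),\qquad (c-w')\chi\ge0\ \text{ on }[t_0,T].$$
Since $f=w=0$ at $T$, we have $A(T)=0$. By (2.8), $2\int_{t_0}^Tw'\chi\,dt=A(t_0)\ge0$. Therefore
$$c\int_{t_0}^T\chi\,dt\;\ge\;\int_{t_0}^T(c-w')\chi\,dt\;\ge\;\int_{t_0}^{t_c}|w'|\chi\,dt .$$
On the other hand, (2.7) and (2.8) give
$$2|m|\,w'(T)\,\delta b=B(T)\ge4\beta\int_{t_0}^T\chi\,dt .$$
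Combining the two inequalities,
$$\delta b\;\ge\;\frac{2\beta}{|m|\,w'(T)^2}\int_{t_0}^{t_c}|w'|\chi\,dt\;>\;0. \tag{A.3}$$

Now let $(\xi_m,E_m)$ be the variation obtained by differentiating with respect to $m$ at $b=0$. Evaluated at $T$, the pairing (2.9) of our variation with this one is
$$\omega=-w'(T)\,\delta b<0. \tag{A.4}$$

**The periodic case.** Evaluated at $t_0$, the same pairing is $\omega=-e^{F}a_mE$, with $E(t_0)>0$. Hence $a_m>0$.

To find the sign of $M_b$, consider the variation with $\delta m=0$ and $\delta b=1$. Just before $T$ it has $\psi>0$ and $E>0$. Moreover $E=O((T-t)^3)$, so $C\to0$ as $t\to T$. By (A.2), $C$ is positive and increases backwards for as long as $E>0$.

At a last interior zero of $E$ we would get $\psi>0$ and $E'<0$, which is impossible. If $E(t_-)=0$, then $\psi(t_-)=0$ by (2.7), and $C\to0$ at $t_-$ exactly as at $T$. This is also impossible. Thus $E(t_-)>0$, that is, $M_b>0$.

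**The homoclinic case.** By Step 1, $E<0$ after $t_0$. By (2.6), $\xi\ge1$ on $[t_0,t_1]$, and so $\chi\ge e^FW$ on $[t_1-1,t_1]$. The lower bound (A.3) is therefore uniform in $t_0$.

Evaluating the pairing at $t_0$ gives $\omega=e^{F(t_0)}E_m(t_0)$. Since $t_0$ is arbitrary, (A.4) yields a constant $\kappa>0$ such that
$$e^FE_m\le-\kappa\qquad\text{on }(-\infty,t_1-1].$$
By (2.6), $\xi_m'\ge\kappa u/(e^FW^2)$ on that interval. As $t\to-\infty$, the function $e^FW$ stays bounded, since its derivative $\beta e^F(1-u^2)$ is positive there. Also $W\to0$ and $u\to1$. It follows that $\xi_m\to-\infty$.

Hence there is a level $u\in(0,1)$ at which both $f$ and $W$ have negative derivative with respect to $m$. The comparison principle (C) completes the proof. ∎

## Appendix B

We prove Proposition 5, using (2.4) with $b=0$.

**The three types.** While $u\le-1$, we have $f\ge0$ and $W$ increases, so $u$ crosses $-1$. While $u<1$, we have $|f|\le ks$ for a constant $k$, and the solution cannot blow up. If $m$ is of neither type I nor type II, then $W>0$ for all $s>0$ and $u$ increases to some $\ell\in(-1,1]$.

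Suppose that $\ell<1$. Then $W_s\le ksW-c$ for large $s$, with $c>0$. If $W(s_0)<c/(4ks_0)$ at some large $s_0$, then $W_s<-c/2$ until $W$ vanishes, which happens before time $2s_0$. So $W\ge c/(4ks)$ for all large $s$. This contradicts $\int W\,ds<\infty$. Hence $\ell=1$, and $m$ is of type H.

**The limit $m\to-\infty$.** While $u\le0$ we have $H_s=fW^2\ge0$. Therefore, for $m<-\sqrt3$, the descent reaches $u=0$ with $f>0$ and $W^2\ge2\beta(m-\frac13m^3)$.

After that, as long as $W\ge1$ and $u\le1$, equations (2.3) give $f\ge-1$ and $dW/du\ge-1-\beta$. So $m$ is of type II as soon as $W>2+\beta$ at $u=0$.

**The limit $m\to-1$.** Put $T=0$. On compact intervals, $f\to-t$ and $u\to-1$. By (2.1), $w/w'(0)$ converges in $C^1$ to the odd solution $h$ of
$$h''-th'+\mu h=0,\qquad h'(0)=1.$$
This solution satisfies
$$\big(e^{-t^2/2}t^2(h/t)'\big)'=(1-\mu)e^{-t^2/2}\,t\,h .$$
If $h$ were positive on $(0,\infty)$, then $\mu>1$ would force $h/t\to-\infty$, which is absurd. So $h$ has a simple positive zero and, being odd, a simple negative zero. At the latter, the limiting value $-t$ of $f$ is positive. Hence $m$ is of type I with $a(m,0)>0$. ∎

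## Appendix C

We prove Proposition 6. Here (2.4) reads $W_s=fW+\gamma(1-u^2)$. The arguments below also apply to $m=0$.

**Proof of a).** Since $u>-1$, we have $W_s\le(|b|+s)W+\gamma$, so there is no blow-up. The function $W$ cannot vanish while $u\le1$. If it vanishes later, the descent starts at a maximum $M>1$, and $M$ is smooth near $(m,b)$.

Otherwise $u$ increases to a limit $\ell\le\infty$. If $\ell>1$, then $f\to-\infty$ and eventually $W_s\le-c<0$, which is impossible. If $\ell<1$, then $W_s\ge c-ksW$ for large $s$ and some constants $c,k>0$. So $sW$ increases whenever it is less than $c/k$, and $\int W\,ds=\infty$, which is also impossible. Thus $\ell=M=1$.

To see that $M$ is continuous at such a point, choose $s$ with $f<0$ and $(u,W)$ close to $(1,0)$. The same holds for nearby descents. From then on $H_s=fW^2\le0$. Since $(1,0)$ is a strict minimum of $H$, these descents have $M$ close to $1$.

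**Proof of b).** Let $b=0$ and put $\Gamma=-G=W-fu$. By (2.2),
$$\Gamma(0)=0,\qquad \Gamma_s=\gamma-(\gamma-1)u^2 .$$

Suppose that $M=1$. Then $\Gamma\ge s$. For large $s$ we have $f<0<u<1$, and hence
$$W=\Gamma+fu\ge s+f=\int_0^s(1-u)\,d\sigma .$$
This contradicts $\int W\,ds<\infty$. So the segment $b=0$ lies in $\mathcal D$.

For $m=0$ we have $u>0$ along the descent, so $a(0,0)<0$. By continuity, $a(m,0)<0$ for $m$ near $0$.

Now let $m$ be close to $-1$. Let $s_1$ be the time at which $u=0$, and put $Y=f(s_1)$. By continuous dependence, $Y\to\infty$ as $m\to-1$. On $[0,s_1]$ the function $u$ is convex. This gives
$$Y\le s_1\le4Y,\qquad W(s_1)=\Gamma(s_1)\ge s_1\ge Y .$$

Fix $L$ with $(\gamma-1)L>20\gamma$, and take $Y$ large. After $s_1$, the function $W$ keeps increasing for as long as $u\le L$ and $f\ge Y/2$. Hence $u$ reaches $L$ at a time $s_2\le s_1+L/Y$. At that time
$$f\ge Y-L^2/Y\ge Y/2,\qquad \Gamma\le\gamma s_2\le5\gamma Y .$$
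On the rest of the descent $u\ge L$, so
$$\Gamma_s\le-\tfrac12(\gamma-1)u^2\le\tfrac12(\gamma-1)L\,f_s .$$
If $f$ reached $0$ on the closure of the descent, then at that moment
$$W=\Gamma\le5\gamma Y-\tfrac14(\gamma-1)LY<0,$$
a contradiction. Therefore $a(m,0)>0$. ∎
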